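# Sharp weighted $L^p$ regularity of modified wave operators for long-range and Coulomb potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For potentials decaying like $|x|^{-\mu}$ with $0<\mu\le1$, the modified wave operators are known to be unbounded on $L^p(\mathbf R^n)$ for $p\ne2$. We determine the exact size of this failure on compact intervals of positive energies. For all $1\le p\le\infty$, the operators become bounded after multiplication by $\langle x\rangle^{-n(1-\mu)|1/2-1/p|}$ if $\mu<1$ and $n\ge2$, and by $(1+\log\langle x\rangle)^{-n|1/2-1/p|}$ if $\mu=1$ and $n\ge3$. No sign, symmetry or smallness is assumed, and Coulomb singularities are allowed. For $\mu<1$ the weight is optimal for every potential of the class that is not $o(|x|^{-\mu})$. For $\mu=1$ it is optimal for every Coulomb potential of nonzero total charge. As an application, all $L^p$–$L^q$ estimates for radial Fourier multipliers supported in an annulus carry over, with these weights, to long-range Schrödinger operators.

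## Introduction and main results

Let $H=H_0+V$, where $H_0=-\frac12\Delta$. On each compact interval of positive energies, a modified wave operator for $H$ can be written as a strong limit
$$W_\pm=\lim_{t\to\pm\infty}e^{itH}J_\pm e^{-itH_0},\qquad J_\pm f(x)=(2\pi)^{-n/2}\int e^{i\varphi_\pm(x,\xi)}a_\pm(x,\xi)\widehat f(\xi)\,d\xi,$$
where the phase $\varphi_\pm$ solves the eikonal equation of $V$. One has $F(H)=W_\pm F(H_0)W_\pm^*$ for $F$ supported in $(0,\infty)$. An $L^p$ bound for $W_\pm$ therefore transfers estimates for functions of the Laplacian to $H$.

For rapidly decaying potentials one may take $J_\pm$ to be the identity, and the $L^p$ boundedness of $W_\pm$ is due to K. Yajima [Y1], [Y2]. For later developments see M. Beceanu and W. Schlag [BS], H. Cheng, C. Miao and X. Yao [CMY], and, for potentials of critical decay, P. D'Ancona, X. Gao and J. Zhang [DGZ].

For potentials that decay like the Coulomb potential or more slowly, a modifier is indispensable, as J. Dollard observed [Do]. We use the time-independent modifiers of H. Isozaki and H. Kitada [IK1]. Weighted $L^2$ bounds in this setting were proved by A. Jensen and S. Nakamura [JN1]. Estimates in $L^p$ for the evolution, such as the Strichartz estimates of H. Mizutani [M], have been obtained without wave operators. Recently A. Hoshiya and K. Taira [HT] showed that modified wave operators for long-range potentials are unbounded on $L^p$ for $p\neq2$, even away from zero energy.

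This leaves the question of what replaces Yajima's theorem in the long-range case. We answer it at positive energies by finding the exact weight that restores boundedness. We know of no earlier estimate of this kind.

Throughout, $0<\mu\le1$ and $n\ge2$, with $n\ge3$ when $\mu=1$. The potential is $V=V_1+V_2$, where both terms are real,
$$|\partial^\alpha V_1(x)|\le C_\alpha\langle x\rangle^{-\mu-|\alpha|}\quad\text{for all }\alpha,$$
and $V_2$ is a compactly supported function in $L^q$ for some $q\ge2$, $q>n/2$. This includes $Z|x|^{-\mu}$ and $\sum_jZ_j|x-x_j|^{-1}$. Set
$$\ell(x)=\begin{cases}\langle x\rangle^{1-\mu},&\mu<1,\\ 1+\log\langle x\rangle,&\mu=1,\end{cases}\qquad s_p=n\Big|\frac12-\frac1p\Big|.$$
Let $W_\pm$ be the Isozaki–Kitada wave operators and $S=W_+^*W_-$ the scattering operator. Fix $\chi\in C_0^\infty(0,\infty)$, and write $\chi$ also for $\chi(|D|)$.

Chapter 1 collects the known results that we use and derives a formula for $W_\pm$ in terms of $J_\pm$ and $S$. Chapter 2 proves commutator estimates for $S$. In Chapter 3 we obtain the main result, Theorem 3.3.1.

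### A. Weighted $L^p$ boundedness of modified wave operators

*For $1\le p\le\infty$, the operators $\ell^{-s_p}W_\pm\chi$ and $\ell^{-s_p}S\chi$ are bounded on $L^p(\mathbf R^n)$.*

The exponent has the following origin. Consider a wave issued from a point at distance $R$ from the origin. The part that passes the origin at distance $b$ has $L^2$ norm $(b/R)^{(n-1)/2}$. It is deflected by an angle $b^{-\mu}$ and delayed by at most $\ell(R)$, so it occupies a curved cap of width about $Rb^{-\mu}$ and thickness $\ell(R)$. The $L^1$ norms of these parts add up to $\ell(R)^{n/2}$.

Turning this into a proof requires control of $S$ in the energy and the angle simultaneously. At a fixed energy, the scattering matrix was described by D. Yafaev [Yaf] and S. Nakamura [N], and our comparison of $S$ with $J_+^*J_-$ is in the spirit of their work. We also use a device from the theory of Fourier integral operators, found in A. Seeger, C. Sogge and E. Stein [SSS] and in D. Dos Santos Ferreira and W. Staubach [DS]: make a second decomposition of the kernel and estimate each piece against its own anisotropic weight. Here the second decomposition is in the angular momentum.

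Chapter 4 shows that the weight is optimal for each individual potential and each choice of modifier (Theorem 4.2.1).

### B. Sharpness of the weights

*Suppose that $\chi\not\equiv0$ and that either*

*(a) $\mu<1$ and $\limsup_{|x|\to\infty}|x|^\mu|V_1(x)|>0$; or*

*(b) $\mu=1$ and $\limsup_{R\to\infty}(\log R)^{-1}\max_{|\omega|=1}\big|\int_0^RV_1(t\omega)\,dt\big|>0$.*

*Let $\theta$ be real and measurable, and let $\varrho\ge1$ be a function with $\varrho(x)\to\infty$ as $|x|\to\infty$. Then $\varrho\,\ell^{-s_p}W_\pm e^{i\theta(D)}\chi$ is unbounded on $L^p$ for every $1\le p\le\infty$.*

Unboundedness without weights is the phenomenon discovered in [HT]. The new point in B is the exact order. Finally, Chapter 5 contains the following consequence of A (Theorem 5.1.1).

### C. Transference of multiplier estimates

*If $F$ is a bounded Borel function supported in a fixed compact subset of $(0,\infty)$, and $1\le p,q\le\infty$, then*
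$$\|\ell^{-s_q}F(H)\ell^{-s_p}\|_{L^p\to L^q}\le C\|F(H_0)\|_{L^p\to L^q}.$$

We make no claim about uniformity as the energy tends to $0$ or $\infty$, nor about the case $n=2$, $\mu=1$.

## 1. Prolegomena

In this chapter we fix the notation, state the results that we quote, and describe $W_\pm$ modulo negligible operators.

### 1.1. Definitions, notation and known results

**Symbols and remainders.** We write $k=|\xi|$, $\omega=\xi/k$ and $\gamma(x,\xi)=x\cdot\xi/(|x||\xi|)$. Norms without subscript are $L^2$ norms or $L^2$ operator norms. We write $\ell(r)$ for the value of $\ell$ on $|x|=r$. Note that
$$\langle x\rangle^{1-\mu}\le\ell(x)\lesssim\langle x\rangle^{1-3\mu/4},\qquad \ell(tr)\lesssim t\,\ell(r)\quad(t\ge1).$$

The class $S(m)$ is defined by $|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\,m(x)\langle x\rangle^{-|\alpha|}$. A *cutoff* is an operator $p(x,D)$ whose symbol $p\in S(1)$ vanishes for $|x|\le1$ and for $k$ outside a compact subset of $(0,\infty)$. Its kernel is $O(\langle x-y\rangle^{-N})$ for all $N$.

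Let $\mathcal D=\bigcap_N\langle x\rangle^{-N}L^2$. Let $\mathcal R$ be the class of operators $E$ such that $\langle x\rangle^NE\langle x\rangle^N$ is bounded for all $N$, and write $A\equiv B$ if $A-B\in\mathcal R$. This class is stable under composition with any operator that is continuous on $\mathcal D$ together with its adjoint. Modulo $\mathcal R$, the adjoint of a cutoff is a cutoff with the same support.

**The Isozaki–Kitada construction.** Fix a real $\chi_0\in C_0^\infty(0,\infty)$ equal to $1$ near $\operatorname{supp}\chi$, and a number $\sigma\in(\frac12,1)$. The following is contained in [IK1] and [IK3]; see also [DG, §4.15].

**Proposition 1.1.1.** *There are real phases $\varphi_\pm=x\cdot\xi+\Phi_\pm$, amplitudes $a_\pm\in S(1)$, and regions*
$$\Gamma_\pm=\{|x|>R_0,\ k\in I,\ \pm\gamma>-\sigma'\}$$
*with the properties below. Here $\sigma<\sigma'<1$, $I$ is a neighbourhood of $\operatorname{supp}\chi_0$, and $V_2=0$ for $|x|>R_0$.*

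1. *$\Phi_\pm\in S(\ell)$ and $\|\partial_x\partial_\xi\Phi_\pm\|\le\frac12$.*
2. *On $\Gamma_\pm$, the gradient $\nabla_x\Phi_\pm$ obeys the estimates of $S(\langle x\rangle^{-\mu})$, and*
$$\xi\cdot\nabla_x\Phi_\pm+\tfrac12|\nabla_x\Phi_\pm|^2+V_1=0.\tag{1.1.1}$$
3. *$a_\pm$ is supported in $\Gamma_\pm\cap\{k\in\operatorname{supp}\chi_0\}$, and $a_\pm-\chi_0(k)\to0$ as $|x|\to\infty$ in $\{\pm\gamma\ge-\sigma\}$.*
4. *The symbol $\tau_\pm=e^{-i\varphi_\pm}(H-\frac12k^2)(e^{i\varphi_\pm}a_\pm)$ lies in $S(\langle x\rangle^{-1})$. It decays rapidly in $x$, with all derivatives, in $\{\pm\gamma\ge-\sigma\}$.*
5. *The strong limits $\mathcal W_\pm$ of $e^{itH}J_\pm e^{-itH_0}$ exist and equal $W_\pm\chi_0$. Here $W_\pm$ is an isometry onto the absolutely continuous subspace of $H$ that intertwines $H_0$ and $H$.*

*Different choices of modifier change $W_\pm$ by a right factor $e^{i\theta(D)}$.*

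The references assume $\mu<1$. If $\mu=1$, apply them with the exponent $3/4$ on a larger region. Then $Y=V_1+\frac12|\nabla_x\Phi_\pm|^2$ is a symbol of order $-1$ there, and (1.1.1) gives
$$\nabla_x\Phi_\pm=\pm\int_0^\infty(\nabla_xY)(x\pm t\xi,\xi)\,dt.$$
Since $|x\pm t\xi|\gtrsim|x|+t$, this proves the gradient estimates in 2. Radial integration gives the logarithmic bounds in 1 on the region. Multiplying $\Phi_\pm$ by a function in $S(1)$ equal to $1$ on $\Gamma_\pm$ makes them global. Theorem A will be proved for every choice of data as in Proposition 1.1.1.

**Resolvent estimates.** Put $G(z)=(H-z)^{-1}$.

**Proposition 1.1.2.** *Let $P_+$ and $P_-$ be cutoffs supported in $\{\gamma\ge\gamma_+\}$ and $\{\gamma\le\gamma_-\}$, where $-1<\gamma_-<\gamma_+<1$. For all $j\ge1$ and $N\ge0$ there is $N'$ such that the operators*
$$\langle x\rangle^{-N'}G^j\langle x\rangle^{-N'},\quad\langle x\rangle^{-N'}G^jP_+\langle x\rangle^{N},\quad\langle x\rangle^{N}P_-G^j\langle x\rangle^{-N'},\quad\langle x\rangle^{N}P_-G^jP_+\langle x\rangle^{N}$$
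*are bounded, uniformly for $\operatorname{Re}z$ in a compact subset of $(0,\infty)$ and $0<\operatorname{Im}z\le1$.*

For the resolvent $G_1$ of $H_1=H_0+V_1$, these are the estimates of [JMP], [IK2], [I] and [J]. They pass to $H$ by differentiating in $z$ the identity
$$G=G_1-G_1(1+V_2G_1)^{-1}V_2G_1.$$
Indeed, $V_2$ is compactly supported and $H_1$-compact. The operator $1+V_2G_1(z)$ on $L^2(\operatorname{supp}V_2)$ is smooth in $z$ up to the positive axis. It is invertible there by the limiting absorption principle for $H$ [H, Ch. XXX] and the absence of positive eigenvalues [KT].

**Functional calculus.** Fix a real $\psi\in C_0^\infty(0,\infty)$ with $\psi(k^2/2)=1$ on $\operatorname{supp}\chi_0$, so that $\psi(H)\mathcal W_\pm=\mathcal W_\pm$. We use three standard consequences of the Helffer–Sjöstrand formula and the Gaussian heat kernel bounds; see [JN2], [Si] and [DG].

* (F1) The kernel of $\psi(H)$ is $O(\langle x-y\rangle^{-N})$ for all $N$.
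* (F2) For each $N$, the norm $\|\langle x\rangle^Ne^{itH}\psi(H)\langle x\rangle^{-N}\|$ grows at most polynomially in $t$.
* (F3) $(1-\zeta(x)\chi_1(|D|))\psi(H)\in\mathcal R$ for smooth $\zeta$ equal to $1$ for large $|x|$ and $\chi_1\in C_0^\infty(0,\infty)$ equal to $1$ near $\{k:k^2/2\in\operatorname{supp}\psi\}$.

For (F3), recall that $\psi(H)\equiv\psi(H_1)$. The latter is a pseudodifferential operator whose symbol is negligible off $\{k^2/2+V_1\in\operatorname{supp}\psi\}$.

### 1.2. Tools for the $L^p$ estimates

Write $J_\pm[a]$ for the operator with phase $\varphi_\pm$ and amplitude $a$. The $TT^*$ argument in the next lemma needs no regularity of $a$ in $x$, as in [DS].

**Lemma 1.2.1.** *Let $a$ have compact support in $\xi$ and bounded $\xi$-derivatives of all orders, uniformly in $x$.*

*(i) There is $C_0$ such that the kernel of $J_\pm[a]$ is $O(\langle x-x'\rangle^{-N})$, for all $N$, when $|x-x'|\ge C_0\ell(x)$.*

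*(ii) Let $w>0$ satisfy $w(x)\lesssim\langle x-x'\rangle^Mw(x')$ for all $x,x'$, and $w(x)\approx w(x')$ when $|x-x'|\le C_0\ell(x)$. Then $wJ_\pm[a]w^{-1}$ is bounded on $L^2$. Its norm depends only on these constants and on finitely many seminorms of $a$.*

*Proof.* Part (i) follows by integration by parts, since all $\xi$-derivatives of $\Phi_\pm$ are $O(\ell(x))$.

The function $\varphi_\pm(x,\xi)-\varphi_\pm(x',\xi)$ has $\xi$-gradient of size at least $\frac12|x-x'|$, and all its $\xi$-derivatives are $O(|x-x'|)$. Hence $J_\pm[a]J_\pm[a]^*$ has kernel $O(\langle x-x'\rangle^{-N})$, and $J_\pm[a]$ is bounded.

Now let $A_j=\{2^j\le w<2^{j+1}\}$. The blocks $1_{A_j}wJ_\pm[a]w^{-1}1_{A_{j'}}$ with $|j-j'|\le C$ sum to a bounded operator by orthogonality. For $C$ large, the other blocks live in the region of (i), where Schur's test applies. ∎

Products of powers of $\langle x\rangle$ and $\ell$ are admissible weights. In particular $J_\pm$ and $J_\pm^*$ are continuous on $\mathcal D$.

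**Proposition 1.2.2.** *The operators $\mathcal W_\pm$ and $\mathcal W_\pm^*$ are continuous on $\mathcal D$. If $P$ is a cutoff supported in $\{\pm\gamma\ge-\sigma+\varepsilon\}$ for some $\varepsilon>0$, then*
$$\mathcal W_\pm P\equiv\psi(H)J_\pm P,\qquad P\mathcal W_\pm\equiv PJ_\pm.$$

*Proof.* We treat the upper sign and omit it. Let $T=HJ-JH_0=J[\tau]$. Split $\tau$ into a part supported in $\{\gamma\le-\sigma+\varepsilon/2\}$ and a part rapidly decreasing in $x$.

Modulo $\mathcal R$, write $P$ with its symbol in the input variable $x'$. The kernel of $Te^{-itH_0}P$ is an oscillatory integral whose phase has $\xi$-gradient $x-x'-t\xi+O(\ell(x))$. For $t\ge0$, on the support of the symbol of $P$ we have
$$|x'+t\xi|\gtrsim|x'|+t,\qquad \gamma(x'+t\xi,\xi)\ge-\sigma+\varepsilon.$$
So outside a bounded set, the gradient is $\gtrsim|x|+|x'|+t$ on the support of the first part of $\tau$. The same holds wherever $|x|$ is less than a small multiple of $|x'|+t$. Elsewhere the second part of $\tau$ is negligible. Integration by parts gives the first of the estimates
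$$\|\langle x\rangle^NTe^{-itH_0}P\langle x\rangle^N\|\lesssim\langle t\rangle^{-N},\qquad\|\langle x\rangle^NTe^{-itH_0}\langle x\rangle^{-N'}\|\lesssim\langle t\rangle^{-N}\qquad(t\ge0).$$
The second is proved in the same way, with the gradient $x-t\xi+O(\ell(x))$ and derivatives falling on $\widehat f$. Now
$$\mathcal W-\psi(H)J=i\int_0^\infty e^{itH}\psi(H)Te^{-itH_0}\,dt.$$
With (F2), this shows that $\mathcal WP\equiv\psi(H)JP$ and that $\mathcal W$ is continuous on $\mathcal D$.

Next put $u_\xi=e^{i\varphi(\cdot,\xi)}\tau(\cdot,\xi)$. Abel summation of the integral $\mathcal W-J=i\int_0^\infty e^{itH}Te^{-itH_0}\,dt$ gives
$$(\mathcal W-J)f=-\lim_{\eta\downarrow0}\,(2\pi)^{-n/2}\int G(\tfrac12k^2-i\eta)u_\xi\,\widehat f(\xi)\,d\xi.$$
Let $P_-$ be a cutoff supported in $\{\gamma\le-\sigma+\varepsilon/2\}$. Choose its symbol to be $1$ when $\gamma\le-\sigma+\varepsilon/4$, $|x|\ge2$ and $k$ is near $\operatorname{supp}\chi_0$. Each $\partial_\xi^\beta u_\xi$ is polynomially bounded in $x$. Since $\nabla_x\varphi=\xi+o(1)$, non-stationary phase shows that $(1-P_-)\partial^\beta_\xi u_\xi$ is bounded in $\mathcal D$.

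Apply the adjoints of the estimates in Proposition 1.1.2. Uniformly in $\eta$, each $\xi$-derivative of $G(\frac12k^2-i\eta)u_\xi$ is bounded in some space $\langle x\rangle^{N'}L^2$. After applying $P$, it is bounded in $\mathcal D$. The first fact shows that $(\mathcal W-J)^*$ is continuous on $\mathcal D$. The second shows that $P(\mathcal W-J)\in\mathcal R$. ∎

Set $U_0=\mathcal W_+^*\mathcal W_-=S\chi_0^2$. It commutes with functions of $k$, and both $U_0$ and $U_0^*$ are continuous on $\mathcal D$.

**Corollary 1.2.3.** *(i) There are cutoffs $P_\pm$ and an operator $E\in\mathcal R$ such that*
$$W_+\chi=P_+J_+\chi+P_-J_-U_0^*\chi+E\chi.\tag{1.2.1}$$
*The analogous formula, with the signs exchanged and $U_0$ in place of $U_0^*$, holds for $W_-$.*

*(ii) If $Q$ is a cutoff supported in $\{|\gamma|\le\frac14\}$, then $U_0Q\equiv J_+^*J_-Q$ and $U_0^*Q\equiv J_-^*J_+Q$.*

*Proof.* (i) Choose $P_\pm$ supported in $\{\pm\gamma\ge-\frac14\}$ with $P_++P_-=\zeta(x)\chi_1(|D|)$ as in (F3). Then $(1-P_+-P_-)\mathcal W_+\in\mathcal R$. By completeness, $\mathcal W_+\chi=\mathcal W_-U_0^*\chi$. Use this identity in the term containing $P_-$, and apply Proposition 1.2.2 to both terms.

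(ii) Take a cutoff $P$ supported in $\{|\gamma|\le\frac12\}$. Choose its symbol to be $1$ when $|\gamma|\le\frac38$, $|x|\ge2$ and $k$ is near $\operatorname{supp}\chi_0$. Since $\nabla_x\varphi_-=\xi+o(1)$ and $\nabla_\xi\varphi_-=x+o(|x|)$, non-stationary phase gives $J_-Q\equiv P^*J_-Q$. By Proposition 1.2.2,
$$U_0Q\equiv\mathcal W_+^*J_-Q\equiv\mathcal W_+^*P^*J_-Q\equiv J_+^*P^*J_-Q\equiv J_+^*J_-Q.$$
The other identity is symmetric. ∎

## 2. Regularity of the scattering operator

This chapter shows that, on states of angular momentum $b$, the operator $S$ changes the direction by $O(b^{-\mu})$, and the time delay and angular momentum by $O(\ell(b))$.

We work on the Fourier side. Let $\mathcal Z$ consist of $\partial_k$ and the rotation fields $\Omega_{lj}=\xi_l\partial_{\xi_j}-\xi_j\partial_{\xi_l}$. A *word of type $(r,s)$* is a composition $\mathfrak a$, in any order, of $r$ maps $B\mapsto[\omega_j,B]$ and $s$ maps $B\mapsto[Z,B]$ with $Z\in\mathcal Z$. Let $\Lambda$ multiply each spherical harmonic in $\omega$ by its degree, and set $\Lambda_b=1+b^{-2}\Lambda^2$.

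### 2.1. Commutators of the product of the modifiers

**Lemma 2.1.1.** *Let $K$ be $J_+^*J_-$ or $J_-^*J_+$, and let $\mathfrak a$ have type $(r,s)$. Then for Schwartz functions $u$,*
$$\|(\mathfrak aK)u\|\lesssim\|\langle x\rangle^{-\mu r}\ell^su\|.$$

*Proof.* We treat $J_+^*J_-$. Consider the operators
$$(K[c]u)^\wedge(\xi)=(2\pi)^{-n}\iint e^{i(\varphi_-(x,\xi')-\varphi_+(x,\xi))}c(x,\xi,\xi')\,\widehat u(\xi')\,d\xi'\,dx.$$
Here $c\in S(m)$, with $\xi'$ treated like $\xi$, and $c$ is supported where $(x,\xi)\in\operatorname{supp}a_+$ and $(x,\xi')\in\operatorname{supp}a_-$. The operator $K$ has this form with $m=1$.

Integration by parts in $x$ gives
$$K[(\xi'_j-\xi_j)c]=K\big[i\partial_{x_j}c+(\partial_{x_j}\Phi_+(x,\xi)-\partial_{x_j}\Phi_-(x,\xi'))c\big].\tag{2.1.1}$$
The amplitude on the right lies in $S(\langle x\rangle^{-\mu}m)$. A commutator with $\omega_j$ multiplies $c$ by $\omega_j(\xi)-\omega_j(\xi')$. This is a combination of the differences $\xi_l'-\xi_l$ with smooth coefficients. So such a commutator replaces $m$ by $\langle x\rangle^{-\mu}m$.

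A commutator with $Z=z(\xi)\cdot\nabla_\xi$ replaces $c$ by
$$i\,x\cdot(z(\xi')-z(\xi))\,c+i\big(Z\Phi_-(x,\xi')-Z\Phi_+(x,\xi)\big)c+\big(Z_\xi+Z_{\xi'}+\operatorname{div}z(\xi')\big)c.$$
By (2.1.1), the first term is equivalent to an amplitude in $S(\langle x\rangle^{1-\mu}m)$. Hence all three terms are in $S(\ell m)$. It follows that $\mathfrak aK=K[c]$ with $c\in S(m)$ and $m=\langle x\rangle^{-\mu r}\ell^s$.

Expand $c$ in a Fourier series in $\xi'$:
$$c=\sum_\nu c_\nu(x,\xi)\,\chi_2(\xi')e^{i\nu\cdot\xi'},\qquad\chi_2\in C_0^\infty.$$
The coefficients $c_\nu$ decrease rapidly in $S(m)$, and
$$K[c]=\sum_\nu J_+[\bar c_\nu/m]^*\,m\,J_-[\chi_2e^{i\nu\cdot\xi'}].$$
Lemma 1.2.1 now gives $\|K[c]u\|\lesssim\|mu\|$. ∎

### 2.2. States of large angular momentum

Let $b$ be large. A *test state* is a function $u$ with
$$\widehat u(k\omega)=\ell(b)^{1/2}h\big(\ell(b)(k-k_0)\big)v(\omega).\tag{2.2.1}$$
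Here $k_0\in\operatorname{supp}\chi_0$, the function $h$ lies in a bounded subset of $C_0^\infty(-1,1)$, and $v$ is a sum of spherical harmonics of degrees comparable to $b$ with $\|v\|\lesssim1$. Applying $\omega_j$, $\partial_k$ or $\Omega_{lj}$ to a test state gives $O(b)$ times a test state.

**Lemma 2.2.1.** *For a test state $u$ and every real $\lambda$, one has $\|\langle x\rangle^\lambda u\|\lesssim b^\lambda$. Moreover, $(U_0-J_+^*J_-)u$ and $(U_0^*-J_-^*J_+)u$ are $O(b^{-N})$ in $\mathcal D$ for all $N$.*

*Proof.* Each $\xi$-derivative of $\widehat u$ costs at most $b$. This gives the first claim for positive integers $\lambda$.

We can also write $u=b^{-2N}(\sum\Omega_{lj}^2)^Nu'$, with $u'$ a test state. In physical space, $\Omega_{lj}$ is linear in $x$ and in $D$, and $\widehat{u'}$ has bounded support. Hence $\|\langle x\rangle^{-2N}u\|\lesssim b^{-2N}$. The general case follows by interpolation.

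Take $Q$ as in Corollary 1.2.3(ii). Choose its symbol to be $1$ when $|\gamma|\le\frac18$, $|x|\ge2$ and $k$ is near $\operatorname{supp}\chi_0$. By the first claim with $\lambda$ very negative, $(1-Q)u$ is $O(b^{-N})$ in $L^2(|x|\le b^{1-\mu/2})$.

For $|x|\ge b^{1-\mu/2}$, the integral defining $(1-Q)u(x)$ is over the region $|x\cdot\omega|\ge|x|/8$. Each integration by parts in $k$ gains $\ell(b)/|x|\lesssim|x|^{-\mu/4}$. Thus $(1-Q)u=O(b^{-N})$ in $\mathcal D$.

Finally, the first claim shows that every operator in $\mathcal R$ maps $u$ to $O(b^{-N})$ in $\mathcal D$. Corollary 1.2.3(ii) completes the proof. ∎

### 2.3. The commutator estimate

**Definition 2.3.1.** For $b\ge1$, the class $\mathfrak B_b$ consists of the operators $B$ that commute with functions of $k$, vanish for $k\notin\operatorname{supp}\chi_0$, and satisfy
$$\|(\mathfrak aB)\Lambda_b^N\|\le C_{\mathfrak a,N}\,b^{-\mu r}\ell(b)^s$$
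for every $N$ and every word $\mathfrak a$ of type $(r,s)$. The constants are understood to be independent of $b$.

This class is stable under left multiplication by smooth functions of $(k,\omega)$. Also $[\omega_j,B]\in b^{-\mu}\mathfrak B_b$ and $[Z,B]\in\ell(b)\mathfrak B_b$ for $B\in\mathfrak B_b$.

**Theorem 2.3.2.** *Let $U$ be one of $\chi_0^2$, $U_0$, $U_0^*$, and let $\beta$ lie in a bounded subset of $C_0^\infty(0,\infty)$. Then $B=U\beta(\Lambda/b)$ belongs to $\mathfrak B_b$. For $b=1$ one may take any $\beta\in C_0^\infty(\mathbf R)$.*

*Proof.* For bounded $b$, the operator $\beta(\Lambda/b)$ has finite rank in $\omega$, and the claim follows from the continuity of $U$ on $\mathcal D$. Let $b$ be large, and put $\kappa=b^{-\mu r}\ell(b)^s$.

*Step 1.* We show that $\|(\mathfrak aU)u\|\lesssim\kappa$ for test states $u$. This is clear for $U=\chi_0^2$. Otherwise let $K$ be the corresponding product of modifiers, and expand the commutators in $\mathfrak a(U-K)u$.

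In each term, the factors to the right of $U-K$ produce $O(b^C)$ times a test state. The factors to the left are continuous on elements of $\mathcal D$ with Fourier support in a fixed annulus. By Lemma 2.2.1, the result is $O(b^{-N})$. By Lemmas 2.1.1 and 2.2.1, and since $\ell(x)\lesssim\ell(b)(1+\langle x\rangle/b)$,
$$\|(\mathfrak aK)u\|\lesssim\|\langle x\rangle^{-\mu r}\ell^su\|\lesssim\kappa.$$

*Step 2.* The kernel of $\beta(\Lambda/b)$ on the sphere is $O(b^{n-1}(1+b|\omega-\omega'|)^{-N})$ [DX, §2.6]. By Schur's test, its $r$-fold commutators with linear functions of $\omega$ have norm $O(b^{-r})$. They involve only degrees comparable to $b$, because a linear function changes the degree by one.

The fields in $\mathcal Z$ commute with $\Lambda$ and map linear functions of $\omega$ to linear functions. So the same bounds hold for all words of type $(r,s)$ applied to $\beta(\Lambda/b)$. Leibniz's rule and Step 1 give
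$$\|(\mathfrak aB)\Lambda_b^Nu\|\lesssim\kappa\tag{2.3.1}$$
for every $u$ of the form (2.2.1), where $v$ is now any smooth function with $\|v\|\le1$.

*Step 3.* The operator $\mathfrak aB$ acts by operators $(\mathfrak aB)(k)$ on $L^2(\mathbf S^{n-1})$. Choose $h$ with $h(0)=1$, and put
$$g(k)=h(\ell(b)(k-k_0))\,(\mathfrak aB)(k)\Lambda_b^Nv.$$
Apply (2.3.1) to $\mathfrak a$, with both $h$ and $h'$, and to the word $B\mapsto[\partial_k,\mathfrak aB]$. We obtain
$$\|g(k_0)\|^2\lesssim\ell(b)\int\|g\|^2\,dk+\ell(b)^{-1}\int\|g'\|^2\,dk\lesssim\kappa^2.$$
Since $k_0$ and $v$ are arbitrary, the theorem follows. ∎

## 3. Weighted $L^p$ boundedness of modified wave operators

We now estimate the rows and columns of the kernels in (1.2.1). In the first two sections, $y\in\mathbf R^n$, the radius $R=|y|$ is large, and $\ell_R=\ell(R)$.

### 3.1. States concentrated at a point

**Definition 3.1.1.** A function $f$ belongs to $\mathcal P_y$ if
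$$\widehat f=e^{-iy\cdot\xi-i\Theta(\xi)}a(\xi),$$
where $\Theta$ is real with all derivatives $O(\ell_R)$, and $a$ is supported in $\{k\in\operatorname{supp}\chi\}$ with all derivatives $O(1)$. The constants are independent of $y$.

Both $\chi\delta_y$ and $\chi J_\pm^*\delta_y$ belong to $\mathcal P_y$. Since $|x|^2-R^2=|x-y|^2+2y\cdot(x-y)$, for $f\in\mathcal P_y$ and $Z\in\mathcal Z$ we have
$$(x_j-y_j)f\in\ell_R\mathcal P_y,\qquad(|x|^2-R^2)f\in R\ell_R\mathcal P_y,\qquad Zf\in R\,\mathcal P_y.\tag{3.1.1}$$

**Lemma 3.1.2.** *If $f\in\mathcal P_y$ and $1\le b\le R$, then $\|\Lambda_b^{-n}f\|\lesssim(b/R)^{(n-1)/2}$.*

*Proof.* Fix $k$. By duality it suffices to bound $\int_{\mathbf S^{n-1}}\widehat f(k\omega)\,\overline{g(\omega)}\,d\omega$, where $\|\Lambda_b^ng\|\le1$. By Sobolev embedding, for $i\le n$,
$$\|\nabla^ig\|_2\lesssim b^i,\qquad\|\nabla^ig\|_\infty\lesssim b^{i+(n-1)/2}.$$

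The phase of $\widehat f(k\omega)$, divided by $R$, is $C^\infty$-close to the linear function $-k\,\omega\cdot y/R$. So the phase has exactly two critical points, and its gradient is comparable to $R$ times the distance from them.

Put $r_j=2^j\max(b/R,R^{-1/2})$. Decompose the sphere smoothly into a region $A_0$ within distance $2r_0$ of the critical points, and regions $A_j$, $j\ge1$, at distance about $r_j$. Use the $L^2$ bound for $\nabla^i g$ if $b\ge R^{1/2}$, and the $L^\infty$ bound otherwise. In both cases
$$\|\nabla^ig\|_{L^1(A_j)}\lesssim b^i\,2^{j(n-1)}(b/R)^{(n-1)/2}.$$
This settles $A_0$. On $A_j$ we integrate by parts $n$ times. Each integration gains $(b+r_j^{-1})/(Rr_j)\lesssim2^{-j}$. Hence $A_j$ contributes $O(2^{-j}(b/R)^{(n-1)/2})$, and we can sum in $j$. ∎

### 3.2. The $L^1$ estimates

For $b\ge1$ define
$$d_b=\ell_R+Rb^{-\mu},\qquad w_b(x)=1+\frac{|x-y|}{d_b}+\frac{\big||x|-R\big|}{\ell_R}.$$

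**Lemma 3.2.1.** *For $B\in\mathfrak B_b$, $f\in\mathcal P_y$ and every positive integer $M$,*
$$\|w_b^MBf\|\lesssim\begin{cases}(b/R)^{(n-1)/2},&b\le R,\\ (b/R)^{2M},&b>R.\end{cases}$$

*Proof.* Let $\mathcal V$ be the set of sums of boundedly many terms $Bf$, with $B\in\mathfrak B_b$ and $f\in\mathcal P_y$. Since $\|Bf\|\le\|B\Lambda_b^n\|\,\|\Lambda_b^{-n}f\|$, Lemma 3.1.2 shows that elements of $\mathcal V$ have norm $O(\min(1,b/R)^{(n-1)/2})$.

On the Fourier side,
$$x_j=i\Big(\omega_j\partial_k+k^{-1}\sum_l\omega_l\Omega_{lj}\Big),\qquad|x|^2=-\partial_k^2-\frac{n-1}{k}\,\partial_k-\frac1{k^2}\sum_{l<j}\Omega_{lj}^2.$$
The operator $B$ commutes with functions of $k$, and
$$[\omega_lZ,B]=\omega_l[Z,B]+[\omega_l,B]Z,\qquad[Z^2,B]=[Z,[Z,B]]+2[Z,B]Z.$$
Together with (3.1.1) and the stability properties of $\mathfrak B_b$, these identities give
$$(x_j-y_j)\mathcal V\subset\big(\ell_R+\ell(b)+Rb^{-\mu}\big)\mathcal V,\qquad(|x|^2-R^2)\mathcal V\subset\big(R\ell_R+R\ell(b)+\ell(b)^2\big)\mathcal V.$$

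For $b\le R$, the two factors are $O(d_b)$ and $O(R\ell_R)$. For $b>R$, they are larger by at most $(b/R)^2$. Iterate each inclusion $M$ times, and use $\big||x|-R\big|\le\big||x|^2-R^2\big|/R$. ∎

**Proposition 3.2.2.** *For $f\in\mathcal P_y$ and $U$ one of $\chi_0^2$, $U_0$, $U_0^*$,*
$$\|Uf\|_1\lesssim\ell_R^{n/2},\qquad\|\ell^{-n/2}Uf\|_1+\|\ell^{-n/2}J_\pm Uf\|_1\lesssim1.$$

*Proof.* Take a dyadic partition of unity in $\Lambda$, and write $Uf=\sum_bg_b$, where $b=1,2,4,\dots$ and $g_b=U\beta(\Lambda/b)f$. The first term has its own function $\beta$. By Theorem 2.3.2 and Lemma 3.2.1,
$$\|w_b^Mg_b\|\lesssim(b/R)^{(n-1)/2}\qquad(b\le R).$$

For $b>R$, write
$$\beta(\Lambda/b)=\widetilde\beta(\Lambda/b)\,(-b^{-2}\Delta_\omega)^{M+1},$$
with $\widetilde\beta$ in a bounded subset of $C_0^\infty(0,\infty)$. Since $\Delta_\omega^{M+1}f\in R^{2M+2}\mathcal P_y$, the same results give $\|w_b^Mg_b\|\lesssim(R/b)^2$.

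The set $\{w_b\le t\}$ lies in a ball of radius $td_b$ and in a spherical shell of thickness $2t\ell_R$. So it has measure $O(t^n\ell_Rd_b^{n-1})$. For $M>n/2$ it follows that
$$\|w_b^{-M}\|\lesssim\ell_R^{1/2}d_b^{(n-1)/2}.$$
Note that $d_b\approx\ell_R$ for $b>R$. Therefore
$$\sum_b\|w_b^{-M}\|\,\|w_b^{M'}g_b\|\lesssim\ell_R^{n/2}+\ell_R^{1/2}\sum_{b\le R}b^{(1-\mu)(n-1)/2}\lesssim\ell_R^{n/2}\tag{3.2.1}$$
for every $M'$. If $\mu<1$, the last sum is geometric and has size $\ell_R^{(n-1)/2}$. If $\mu=1$, it has size $\ell_R$, which is at most $\ell_R^{(n-1)/2}$ because $n\ge3$. The Cauchy–Schwarz inequality now proves the first estimate.

For the others we need two properties of $w_b$.

First, $\ell_R/\ell(x)\lesssim w_b(x)^{2/\mu}$. This is trivial for $|x|\ge R/2$. For $|x|<R/2$ we have $w_b\ge R/(2\ell_R)\gtrsim\ell_R^{\mu/2}$.

Second, powers of $w_b$ satisfy the hypotheses of Lemma 1.2.1(ii) uniformly. Indeed $w_b\ge1$ and $|\nabla w_b|\le2/\ell_R$. So $w_b$ varies by $O(\ell(x)/\ell_R)$ on the ball of radius $C_0\ell(x)$ about $x$. This is $O(1)$ for $|x|\le2R$. For $|x|>2R$ it is much smaller than $w_b(x)\ge|x|/(2\ell_R)$.

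Hence, for $M'\ge M+n/\mu$,
$$\|\ell^{-n/2}J_\pm g_b\|_1\lesssim\ell_R^{-n/2}\|w_b^{-M}\|\,\|w_b^{M'}J_\pm g_b\|\lesssim\ell_R^{-n/2}\|w_b^{-M}\|\,\|w_b^{M'}g_b\|.$$
The same bound holds without $J_\pm$. Summing by (3.2.1) completes the proof. ∎

The proposition also holds for bounded $y$. In that case $f$ is bounded in $\mathcal D\subset L^1$, and $U$ and $J_\pm$ are continuous on $\mathcal D$.

### 3.3. The weighted $L^p$ estimate

**Theorem 3.3.1.** *For $1\le p\le\infty$, the operators $\ell^{-s_p}W_\pm\chi$ and $\ell^{-s_p}S\chi$ are bounded on $L^p$.*

*Proof.* We may assume that $\chi$ is real. Let $A=J_\pm U\chi$, with $U$ as above. Its kernel satisfies
$$A(\cdot,y)=J_\pm U(\chi\delta_y),\qquad\overline{A(x,\cdot)}=U^*(\chi J_\pm^*\delta_x).$$
By Proposition 3.2.2,
$$\sup_y\int\ell(x)^{-n/2}|A(x,y)|\,dx+\sup_x\int\ell(x)^{-n/2}|A(x,y)|\,dy<\infty.$$
Thus $\ell^{-n/2}A$ is bounded on $L^1$ and on $L^\infty$. The same argument applies to $S\chi=U_0\chi$.

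Multiply (1.2.1) on the left by $\psi(H)$, which does not change $W_+\chi$. By (F1), the operators $\ell^{-n/2}\psi(H)P_\pm\ell^{n/2}$ are bounded on $L^1$ and $L^\infty$. The kernel of $\psi(H)E\chi$ is $O(\langle x\rangle^{-N}\langle y\rangle^{-N})$. This proves the theorem for $W_+$ and $p=1,\infty$, and $W_-$ is treated in the same way.

The case $p=2$ is trivial. Stein's interpolation theorem, applied to the analytic families $\ell^{-zn/2}W_\pm\chi$ and $\ell^{-zn/2}S\chi$, gives the remaining exponents. ∎

## 4. Sharpness of the weights

The lower bound requires a point where the $\xi$-Hessian of $\Phi_+$ has full rank and size $\ell$. We show that such a point exists under hypothesis (a) or (b) of B, without any assumption on the angular shape of $V$.

### 4.1. A point of non-degeneracy

We use the following observation. Let $g$ be a function on the sphere, smooth near $\omega_0$, such that $|g|$ has a nonzero maximum at $\omega_0$. Then $F(k\omega)=g(\omega)/k$ has a non-degenerate Hessian at $k\omega_0$. Indeed, that Hessian is block diagonal, with radial entry $2g/k^3$ and tangential block $(\nabla^2g-g\,\mathrm{Id})/k^3$. The latter is definite because $g\nabla^2g\le0$.

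**Lemma 4.1.1.** *Assume (a) or (b), and let $k_0\in\operatorname{supp}\chi$. For a suitable $\sigma$, there are points $y_j\to\infty$ on a fixed ray, a point $\xi_0$ with $|\xi_0|=k_0$ and $\gamma(y_j,\xi_0)>-\sigma$, and a function $F$ with $\det F''(\xi_0)\ne0$, such that*
$$\Phi_+(x_j,\cdot)/\ell(y_j)\to F\quad\text{in }C^\infty\text{ near }\xi_0$$
*whenever $x_j=y_j+O(\ell(y_j))$.*

*Proof.* *Case (a).* By compactness there are $R_j\to\infty$ such that $R_j^\mu V_1(R_j\,\cdot)$ converges in $C^\infty(\mathbf R^n\setminus0)$ to a function $V_\infty\not\equiv0$. The limit satisfies $|\partial^\alpha V_\infty|\lesssim|x|^{-\mu-|\alpha|}$. For $x\ne0$ put
$$\Psi(x,\xi)=\int_0^\infty\big(V_\infty(x+t\xi)-V_\infty(t\xi)\big)\,dt.$$
This function is homogeneous of degree $-1$ in $\xi$. It is smooth in $\xi$ except in the direction $-\hat x$, where $\hat x=x/|x|$. Since $\mu<1$, it is continuous on the whole unit sphere. Direct computation gives
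$$\Psi(x,-\hat x)=-\Psi(x,\hat x)=\int_0^{|x|}V_\infty(t\hat x)\,dt.$$

Choose $x_0$ for which this integral is nonzero. By the last identity, $|\Psi(x_0,\cdot)|$ attains its maximum on the sphere at some $\omega_0\ne-\hat x_0$. So $\Psi(x_0,\cdot)$ has a non-degenerate Hessian at $\xi_0=k_0\omega_0$. Choose $\sigma$ with $\gamma(x_0,\xi_0)>-\sigma$, and put $y_j=R_jx_0$.

The functions $R_j^{\mu-1}\Phi_+(R_jx,\xi)$ are locally bounded in $C^\infty$ for $x\ne0$. By (1.1.1), any subsequential limit $\Psi'$ satisfies
$$\xi\cdot\nabla_x\Psi'=-V_\infty$$
in $\{\gamma>-\sigma\}$. It also satisfies $|\Psi'|\lesssim|x|^{1-\mu}$ and $|\nabla_x\Psi'|\lesssim|x|^{-\mu}$. Integrating along the rays $x+t\xi$ and $t\xi$, we get
$$\Psi'(x,\xi)=\int_0^T\big(V_\infty(x+t\xi)-V_\infty(t\xi)\big)\,dt+O(T^{-\mu}).$$
Thus $\Psi'=\Psi$, and the lemma holds with $F=|x_0|^{\mu-1}\Psi(x_0,\cdot)$.

*Case (b).* The functions $(\log R)^{-1}\int_0^RV_1(t\omega)\,dt$ are bounded in $C^\infty(\mathbf S^{n-1})$. Along some sequence $R_j\to\infty$ they converge to a function $g\not\equiv0$. Let $|g|$ be maximal at $\omega_0$, and put $y_j=R_j\omega_0$ and $\xi_0=k_0\omega_0$.

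On $\Gamma_+$ we have $|\nabla_x\Phi_+|\lesssim|x|^{-1}$. With (1.1.1), this gives, for $k\omega$ near $\xi_0$,
$$\Phi_+(x_j,k\omega)=\Phi_+(R_j\omega,k\omega)+O(1)=-\frac1k\int_0^{R_j}V_1(t\omega)\,dt+O(1).$$
So $\Phi_+(x_j,\cdot)/\ell(y_j)$ converges uniformly to $F=-g(\omega)/k$. Since $\Phi_+\in S(\ell)$, the convergence is in $C^\infty$. ∎

### 4.2. The lower bound

**Theorem 4.2.1.** *Assume (a) or (b), and let $\chi\not\equiv0$. Let $\theta$ be real and measurable, and let $\varrho\ge1$ tend to infinity at infinity. Then $\varrho\,\ell^{-s_p}W_\pm e^{i\theta(D)}\chi$ is unbounded on $L^p$ for $1\le p\le\infty$.*

*Proof.* Complex conjugation exchanges the two signs, up to a change of $\theta$. A change of $\sigma$ is also absorbed in $\theta$. So we consider $A=W_+e^{i\theta(D)}\chi$, and apply Lemma 4.1.1 with $\chi(k_0)\ne0$. Suppose that the weighted operator is bounded. Then
$$|\langle Af,g\rangle|\lesssim\|f\|_p\,\|\varrho^{-1}\ell^{s_p}g\|_{p'}.\tag{4.2.1}$$

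Choose $h_1,h_2\in C_0^\infty$, supported close to $\xi_0$, such that
$$c=\int e^{i\theta}\chi\,h_1\overline{h_2}\,d\xi\ne0.$$
Write $y=y_j$ and $R=|y|$, and define $e_i$ by $\widehat{e_i}=e^{-iy\cdot\xi}h_i$. There is a cutoff $P$ as in Proposition 1.2.2 such that $Pe_i$ and $P^*e_i$ equal $e_i+O(R^{-N})$ in $\mathcal D$. Every operator in $\mathcal R$ maps $e_i$ to $O(R^{-N})$ in $\mathcal D$.

*The case $p\le2$.* Take $f=e_1$ and $g=\mathcal W_+e_2$. Then $\langle Af,g\rangle=c$. By Proposition 1.2.2,
$$g=\psi(H)J_+e_2+O(R^{-N})\quad\text{in }\mathcal D.$$
For $|x-y|\lesssim\ell_R$, Lemma 4.1.1 and stationary phase [H, §7.7] give $|J_+e_2(x)|\lesssim\ell_R^{-n/2}$. Outside this ball the phase is non-stationary. Since $g=\psi(H)g$, (F1) yields
$$|g(x)|\lesssim\ell_R^{-n/2}\big(1+|x-y|/\ell_R\big)^{-N}+R^{-N}\langle x\rangle^{-N}.$$
Hence $\|\varrho^{-1}\ell^{s_p}g\|_{p'}=o(\ell_R^{\,s_p-n/2+n/p'})=o(1)$, which contradicts (4.2.1).

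*The case $p\ge2$.* Take $g=e_2$ and $\widehat f=e^{-i\varphi_+(y,\xi)}h_1$. Then $\|f\|_2\lesssim1$, and $\|f\|_\infty\lesssim\ell_R^{-n/2}$ by stationary phase. So $\|f\|_p\lesssim\ell_R^{-s_p}$, and the right side of (4.2.1) tends to zero.

On the other hand, Proposition 1.2.2 gives
$$\langle Af,g\rangle=\langle e^{i\theta(D)}\chi f,J_+^*e_2\rangle+o(1).$$
The function $e_2$ is a fixed Schwartz function translated to $y$. At bounded distance from $y$, and for $\xi\in\operatorname{supp}h_1$, we have $\nabla_x\Phi_+\to0$ and $a_+\to1$. By dominated convergence,
$$(J_+^*e_2)^\wedge(\xi)=e^{-i\varphi_+(y,\xi)}\big(h_2(\xi)+o(1)\big)$$
uniformly on $\operatorname{supp}h_1$. Thus $\langle Af,g\rangle\to c\ne0$, a contradiction. ∎

## 5. Applications to spectral multipliers

We close with the long-range form of the transference principle that motivates the $L^p$ theory of wave operators.

### 5.1. Transference of $L^p$–$L^q$ estimates

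**Theorem 5.1.1.** *Let $I_0$ be a compact subset of $(0,\infty)$, and let $1\le p,q\le\infty$. There is $C$ such that*
$$\|\ell^{-s_q}F(H)\ell^{-s_p}\|_{L^p\to L^q}\le C\|F(H_0)\|_{L^p\to L^q}$$
*for every bounded Borel function $F$ supported in $I_0$.*

*Proof.* Choose a real $\chi$ with $\chi(k)=1$ when $k^2/2\in I_0$. Then
$$\ell^{-s_q}F(H)\ell^{-s_p}=(\ell^{-s_q}W_+\chi)\,F(H_0)\,(\ell^{-s_p}W_+\chi)^*.$$
Since $s_p=s_{p'}$, Theorem 3.3.1 applied with the exponents $q$ and $p'$ proves the claim. ∎

In particular, let $H$ be a Coulomb Hamiltonian in dimension $n\ge3$, with any finite number of centres and any charges. Then every $L^p$–$L^q$ bound for a radial Fourier multiplier supported in an annulus holds for the corresponding function of $H$, with only logarithmic weights and no additional smoothness of the multiplier.

## References

[BS] M. Beceanu and W. Schlag, *Structure formulas for wave operators*, Amer. J. Math. 142 (2020), 751–807.

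[CMY] H. Cheng, C. Miao and X. Yao, *Endpoint mapping properties of wave operators for Schrödinger operators in dimensions $n\ge3$*, arXiv:2610.00869.

[DG] J. Dereziński and C. Gérard, *Scattering theory of classical and quantum $N$-particle systems*, Springer, 1997.

[DGZ] P. D'Ancona, X. Gao and J. Zhang, *$L^p$ bounds for wave operators with critical electromagnetic potentials*, arXiv:2609.07464.

[Do] J. D. Dollard, *Asymptotic convergence and the Coulomb interaction*, J. Math. Phys. 5 (1964), 729–738.

[DS] D. Dos Santos Ferreira and W. Staubach, *Global and local regularity of Fourier integral operators on weighted and unweighted spaces*, Mem. Amer. Math. Soc. 229 (2014), no. 1074.

[DX] F. Dai and Y. Xu, *Approximation theory and harmonic analysis on spheres and balls*, Springer, 2013.

[H] L. Hörmander, *The analysis of linear partial differential operators* I–IV, Springer, 1983–1985.

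[HT] A. Hoshiya and K. Taira, *Modified wave operators are unbounded on $L^p$ for $p\ne2$*, arXiv:2609.29729.

[I] H. Isozaki, *Differentiability of generalized Fourier transforms associated with Schrödinger operators*, J. Math. Kyoto Univ. 25 (1985), 789–806.

[IK1] H. Isozaki and H. Kitada, *Modified wave operators with time-independent modifiers*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 32 (1985), 77–104.

[IK2] H. Isozaki and H. Kitada, *A remark on the microlocal resolvent estimates for two body Schrödinger operators*, Publ. Res. Inst. Math. Sci. 21 (1985), 889–910.

[IK3] H. Isozaki and H. Kitada, *Scattering matrices for two-body Schrödinger operators*, Sci. Papers College Arts Sci. Univ. Tokyo 35 (1985), 81–107.

[J] A. Jensen, *Propagation estimates for Schrödinger-type operators*, Trans. Amer. Math. Soc. 291 (1985), 129–144.

[JMP] A. Jensen, E. Mourre and P. Perry, *Multiple commutator estimates and resolvent smoothness in quantum scattering theory*, Ann. Inst. H. Poincaré Phys. Théor. 41 (1984), 207–225.

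[JN1] A. Jensen and S. Nakamura, *Mapping properties of wave and scattering operators for two-body Schrödinger operators*, Lett. Math. Phys. 24 (1992), 295–305.

[JN2] A. Jensen and S. Nakamura, *$L^p$-mapping properties of functions of Schrödinger operators and their applications to scattering theory*, J. Math. Soc. Japan 47 (1995), 253–273.

[KT] H. Koch and D. Tataru, *Carleman estimates and absence of embedded eigenvalues*, Comm. Math. Phys. 267 (2006), 419–449.

[M] H. Mizutani, *Strichartz estimates for Schrödinger equations with slowly decaying potentials*, arXiv:1808.06987.

[N] S. Nakamura, *Long-range scattering matrix for Schrödinger-type operators*, arXiv:1804.05488.

[Si] B. Simon, *Schrödinger semigroups*, Bull. Amer. Math. Soc. 7 (1982), 447–526.

[SSS] A. Seeger, C. D. Sogge and E. M. Stein, *Regularity properties of Fourier integral operators*, Ann. of Math. 134 (1991), 231–251.

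[Y1] K. Yajima, *The $W^{k,p}$-continuity of wave operators for Schrödinger operators*, J. Math. Soc. Japan 47 (1995), 551–581.

[Y2] K. Yajima, *$L^p$-boundedness of wave operators for two-dimensional Schrödinger operators*, Comm. Math. Phys. 208 (1999), 125–152.

[Yaf] D. Yafaev, *The scattering amplitude for the Schrödinger equation with a long-range potential*, Comm. Math. Phys. 191 (1998), 183–218.
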